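# Ladder operators for matrix orthogonal polynomials: characterization and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grünbaum, de la Iglesia and Martínez-Finkelshtein obtained ladder operators and differential equations for matrix polynomials orthogonal with respect to a weight $W=TT^*$ with $T'T^{-1}$ polynomial. We prove converse theorems and determine all such operators. For an arbitrary $N\times N$ matrix measure, the orthogonal polynomials satisfy differential systems of bounded complexity and rank at most $2N+1$ if and only if the moments satisfy a Pearson equation. This covers second-order equations, and the bound $2N+1$ is sharp. A positive definite weight has a factorization of the above type if and only if it is determinate and has polynomial ladder operators. All its ladder operators of 0-th order come from a unique block decomposition under unimodular polynomial congruence. For general measures, we show that ladder operators can exist although no weight of this type has the given moments.

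## 1 Introduction

Matrix orthogonal polynomials on the real line (MOPRL) go back to Krein [17]; see [10] for a survey. In this paper a *matrix measure* is a positive semidefinite $N\times N$ measure $\mu$ on $\mathbb R$ with finite moments, such that
$$\|p\|^2=\int p\,d\mu\,p^*>0$$
for every nonzero row vector polynomial $p$. It is *determinate* if no other matrix measure has the same moments. Its monic MOPRL satisfy
$$xP_n=P_{n+1}+\alpha_nP_n+\beta_nP_{n-1},\qquad \beta_n=\gamma_n^{-1}\gamma_{n-1},\qquad \gamma_n^{-1}=\int P_n\,d\mu\,P_n^* .\tag{1.1}$$
We write $F^*(z)=F(\bar z)^*$. A matrix polynomial is *unimodular* if its inverse is a polynomial. The word "bounded", applied to degrees, means bounded independently of $n$.

Let $\mathscr W$ be the class of weights on $\mathbb R$ with finite moments and of the form
$$W=TT^*,\qquad T'=GT,\qquad \det T\neq0,\qquad G\text{ a matrix polynomial}.\tag{1.2}$$
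The main theorem of Grünbaum, de la Iglesia and Martínez-Finkelshtein [15, Theorem 3.1] says that, for $W\in\mathscr W$, the transformed solution of the Riemann–Hilbert problem satisfies a linear differential equation with polynomial coefficients of bounded degree. With $\mathcal DP=P'+PG$, they deduce ladder operators
$$\mathcal DP_n=A_nP_n+B_nP_{n-1}$$
and, under an invertibility assumption, second-order equations
$$\mathcal D^2P_n+\mathcal M_n\mathcal DP_n+\mathcal N_nP_n=0.\tag{1.3}$$
They also observe that a second factorization (1.2) of the same weight produces ladder operators of 0-th order, in which $\mathcal DP_n$ is replaced by $P_nH$.

Related direct results appear in [9, 13], and extensions to weights of Hermite, Laguerre and Jacobi type in [4, 5, 6]. In the converse direction, Cantero, Moral and Velázquez [7] characterized semiclassical matrix functionals by relations that couple $P_n$ with its neighbours. Casper and Yakimov [8, Theorem 3.7] identified the differential operators having such relations, which form the Fourier algebra, with those having a polynomial adjoint. Deaño, Eijsvoogel and Román [11] characterized Hermite-type weights by their ladder relations. Operators of order zero are studied in [12], constant ones in [18], and the Fourier algebra of a particular weight is analysed by unimodular conjugation in [3].

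For $N=1$ more is known. Hahn [16] showed that differential equations of bounded degree for orthogonal polynomials have minimal order two or four, order two being the semiclassical case. Bonan, Lubinsky and Nevai [2] recovered the measure from a structure relation. We know of no matrix version of either theorem in this generality, nor of a classification of the 0-th order operators on $\mathscr W$.

In Section 2 we turn the theorem of [15] into an equivalence, valid for every matrix measure and every rational $G$. Its main part is that equations for $P_n$ *alone*, such as (1.3), force a Pearson equation for the moments. In Section 3 we pass from the moments to the weight, characterize $\mathscr W$, and find all ladder operators of a weight in $\mathscr W$. Section 4 contains examples, including two that mark the limits of these results.

## 2 Differential relations and the Pearson equation

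### 2.1 Formulation and basic properties

Put $\mathcal C(\nu)(z)=\frac1{2\pi i}\int\frac{d\nu(t)}{t-z}$, and for $n\ge1$ let
$$Y^n=\begin{pmatrix}P_n&\mathcal C(P_n\mu)\\-2\pi i\gamma_{n-1}P_{n-1}&-2\pi i\gamma_{n-1}\mathcal C(P_{n-1}\mu)\end{pmatrix},\qquad Y^0=\begin{pmatrix}I&\mathcal C(\mu)\\0&I\end{pmatrix}.$$
In this section Cauchy transforms are regarded as formal series in $1/z$. As in [15, Section 2.1], orthogonality gives
$$Y^n=\big(I+O(1/z)\big)\operatorname{diag}(z^nI,z^{-n}I),\qquad Y^n=R_nY^0,\tag{2.1}$$
where $R_n$ is a polynomial with determinant $1$. We also use
$$\Phi_n=\begin{pmatrix}P_n\\P_{n-1}\end{pmatrix},\qquad \Phi_{n+1}=E_n\Phi_n,\qquad E_n=\begin{pmatrix}x-\alpha_n&-\beta_n\\I&0\end{pmatrix}.$$
The matrix $E_n$ is unimodular. By (1.1), $P_j=B\Phi_n$ for a polynomial $B$ of degree at most $|j-n|$.

**Lemma 2.1.** *If a polynomial row $a$ has degree less than $n$ and $a\Phi_n=0$, then $a=0$.*

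*Proof.* Multiplying $a$ by a constant invertible matrix, we obtain a row $\tilde a$ that annihilates the common first block column of $Y^n$ and $R_n$. Thus $\tilde aR_n=(0,b)$ with $b$ polynomial, and $\tilde aY^n=(0,b)$. By (2.1), $b=O(1/z)$. Hence $b=0$ and $a=0$. ∎

Let $K=\mathbb C(x)$ and $\mathscr D=K[\partial]$. The degree of a rational function is the larger of the degrees of its numerator and denominator. By Cramer's rule, linear algebra over $K$ with matrices of bounded size and degree produces results of bounded degree. We use this without comment.

A *system* $\Sigma\subset\mathscr D^{1\times N}$ is a set of equations $\sum_jc_jy^{(j)}=0$ for a column $y$, where the $c_j$ are rational rows.

- Its *complexity* is the maximum of the orders of the equations and the degrees of their coefficients.
- Its *rank* is $\dim_K\mathscr D^{1\times N}/\mathscr D\Sigma$, the number of independent solutions near a generic point.

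Fix a rational matrix $G$, possibly zero, and put $\mathcal DP=P'+PG$. We say that $P$ *satisfies* $\Sigma$ if $\sum_jc_j\mathcal D^jP=0$ for each equation in $\Sigma$. For example, (1.3) is a system of rank $2N$.

### 2.2 The characterization

**Theorem 2.2.** *For any matrix measure $\mu$ and any rational $G$, the following are equivalent.*

*(a) There are a scalar polynomial $\phi\ne0$, with $\Gamma=\phi G$ polynomial, and a matrix polynomial $\Psi$ such that the distribution*
$$\nu=\phi\mu'-\Gamma\mu-\mu\Psi^*\tag{2.2}$$
*annihilates all polynomials.*

*(b) There are a scalar polynomial $\phi\neq 0$, with $\Gamma=\phi G$ polynomial, and matrix polynomials $\Psi$ and $F_n$, the latter of bounded degree, such that for all $n$*
$$\phi\,(Y^n)'+Y^n\operatorname{diag}(\Gamma,-\Psi^*)=F_nY^n.\tag{2.3}$$

*(c) For infinitely many $n$ there are ladder relations $\phi_n\mathcal D\Phi_n=A_n\Phi_n$, where the scalar $\phi_n\neq0$ and the matrix $A_n$ are polynomials of bounded degree.*

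*(d) For all large $n$, $P_n$ satisfies a system of bounded complexity and rank at most $2N$.*

*(e) For all large $n$, $P_n$ satisfies a system of bounded complexity and rank at most $2N+1$.*

*If $G$ is a polynomial, (a)–(c) remain equivalent when one requires $\phi=\phi_n=1$.*

**Remark 2.3.** For $W\in\mathscr W$, integration by parts gives (a) with $\phi=1$ and $\Psi=G$. Then (2.3) is the equation of [15, Theorem 3.1] for $Y^n\operatorname{diag}(T,T^{-*})$, and (d) replaces (1.3) with no invertibility assumption. Our proof of (a)⇒(b) is the argument of [15], carried out with formal series. The implication (c)⇒(a) is a variant of results in [7, 8]. The main new implication is (e)⇒(c). It fails for rank $2N+2$; see Section 4.2.

We need two lemmas. The first contains the main idea, and the second is standard elimination.

**Lemma 2.4.** *Let $\mathcal L$ be a $\mathscr D$-module of finite dimension $e$ over $K$. Suppose it is generated by the entries of columns $y_a,\dots,y_b\in\mathcal L^N$ that satisfy*
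$$y_{j+1}=(x-\alpha_j)y_j-\beta_jy_{j-1},\qquad a<j<b.$$
*Then, for all but at most $e^2$ indices $a<j<b$, the entries of $y_j$ alone generate $\mathcal L$.*

*Proof.* Let $\mathcal F$ be the field of meromorphic functions on a disc free of singularities of $\mathcal L$. The space $Z=\operatorname{Hom}_{\mathscr D}(\mathcal L,\mathcal F)$ has complex dimension $e$. For $\psi\in Z$, the vectors $\psi_j=\psi(y_j)\in\mathcal F^N$ satisfy the same recurrence.

By Chevalley's extension theorem for valuations, the function $\omega(f/g)=\deg f-\deg g$ on $K$ extends to $\mathcal F$, with values in an ordered group containing $\mathbb Z$. The extension satisfies
$$\omega(uv)=\omega(u)+\omega(v),\qquad \omega(u+v)\le\max\big(\omega(u),\omega(v)\big).$$
For a vector, let $\omega$ be the maximum over its entries. Constant invertible matrices preserve $\omega$. Nonzero vectors with distinct values of $\omega$ are linearly independent over $\mathbb C$. Hence each of $\omega(\psi_a)$ and $\omega(\psi_b)$ takes at most $e$ finite values as $\psi$ ranges over $Z$.

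Suppose that $y_j$ generates a proper submodule. That submodule has fewer than $e$ independent homomorphisms to $\mathcal F$, so some $\psi\neq0$ has $\psi_j=0$. Then $\psi_{j+1}=-\beta_j\psi_{j-1}$, and this vector is nonzero, since otherwise $\psi$ would vanish on all generators. Running the recurrence in both directions gives
$$\omega(\psi_b)=\omega(\psi_{j+1})+b-j-1,\qquad \omega(\psi_a)=\omega(\psi_{j-1})+j-1-a.$$
Therefore $\omega(\psi_b)-\omega(\psi_a)=a+b-2j$. The left side takes at most $e^2$ values, which proves the lemma. ∎

**Lemma 2.5.** *If $\Sigma\subset\mathscr D^{1\times m}$ has complexity at most $d$, where $d\ge1$, then the elements of $\mathscr D\Sigma$ of order at most one have a $K$-basis whose degree is bounded in terms of $m$ and $d$.*

*Proof.* Let $I_0$ be the $K$-span of $\Sigma$, and put
$$I_{k+1}=I_k+\partial\{g\in I_k:\operatorname{ord}g<d\}.$$
These $K$-spaces have dimension at most $m(d+1)$. They therefore stabilize after at most that many steps, at a space $I$ with a basis of bounded degree. It suffices to show that $I$ contains every element of $\mathscr D\Sigma$ of order at most $d$.

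For $k\le d$, consider the coefficients of $\partial^k$ in the elements of $I$ of order at most $k$. They form an increasing chain of subspaces of $K^{1\times m}$. Choose $g_1,\dots,g_l\in I$ such that, for each $k$, the leading coefficients of those of order at most $k$ are a basis of the $k$-th subspace. The elements $\partial^ig_s$ of order at most $d$ lie in $I$ and span it. Hence all the $\partial^ig_s$ together span $\mathscr D\Sigma$. Their leading terms are independent, so a combination of order at most $d$ involves only those of order at most $d$. ∎

*Proof of Theorem 2.2.* **(a)⇒(b).** The formal Cauchy transform commutes with differentiation, and commutes with multiplication by polynomials up to a polynomial. Thus (a) says that
$$U=\phi\,\mathcal C(\mu)'-\Gamma\,\mathcal C(\mu)-\mathcal C(\mu)\Psi^*$$
is a polynomial. So (2.3) holds with
$$F_0=\begin{pmatrix}\Gamma&U\\0&-\Psi^*\end{pmatrix},\qquad F_n=(\phi R_n'+R_nF_0)R_n^{-1}.$$
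These are polynomials. By (2.1) and (2.3), $\deg F_n\le\max(\deg\phi-1,\deg\Gamma,\deg\Psi)$.

**(b)⇒(c).** Take the first block column of (2.3).

**(c)⇒(a).** Let $\delta$ be a common denominator of $G$. We may assume that $\delta$ divides $\phi_n$, and that $\phi_n$ and $A_n$ have degree at most $d$. For a polynomial $\phi$ divisible by $\delta$, put
$$v_\phi(P)=\int\mathcal D(\phi P)\,d\mu.$$
Let $n$ be as in (c), let $d+2\le j\le n$, and write $P_j=B\Phi_n$ with $\deg B\le n-j$. Then
$$\mathcal D(\phi_nP_j)=\big((\phi_nB)'+BA_n\big)\Phi_n.$$
The coefficient of $\Phi_n$ has degree at most $n-2$, so $v_{\phi_n}(P_j)=0$. Hence the finite-dimensional spaces
$$\{\phi\in\delta\,\mathbb C[x]:\ \deg\phi\le d,\ \ v_\phi(P_j)=0\text{ for }d+2\le j\le n\}$$
are nonzero for infinitely many $n$. They decrease with $n$, so they share an element $\phi\neq0$. If $G$ is a polynomial and all $\phi_n=1$, we can take $\phi=1$. Define
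$$\Psi^*=-\sum_{j\le d+1}P_j^*\gamma_jv_\phi(P_j).$$
Then $v_\phi(P)+\int P\,d\mu\,\Psi^*=0$ for every $P=P_k$, hence for every polynomial $P$. This is (a).

**(b)⇒(d).** We have $\mathcal D\Phi_n=A\Phi_n$ with $A$ rational of bounded degree. Hence $\mathcal D^jP_n=B_j\Phi_n$, where $B_0=(I,0)$ and $B_{j+1}=B_j'+B_jA$. Let $V_j\subset K^{1\times2N}$ be spanned by the rows of $B_0,\dots,B_j$. This chain starts in dimension $N$ and is constant from its first repetition on, so $V_{N+1}=V_N$.

Let $\Sigma$ be a basis of bounded degree for the relations $\sum_{j\le N+1}c_jB_j=0$. Then $P_n$ satisfies $\Sigma$. These equations express $y^{(N+1)}$ through lower derivatives, and they leave at most $\dim V_N\le2N$ of the latter independent. This proves (d), which trivially implies (e).

**(e)⇒(c).** Let $P_j$ satisfy the system $\Sigma_j$. For large $n$ put
$$r=2N+1,\qquad a=n-1,\qquad b=a+4r^2+2.$$
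Let $\mathbf y=\binom{y_n}{y_{n-1}}$ be the column of free generators of $\mathscr D^{1\times2N}$, and define $y_a,\dots,y_b$ by the recurrence. Let $\mathcal L$ be the quotient by the relations $\Sigma_jy_j=0$, $a\le j\le b$. These relations have bounded complexity.

Each $y_j$ generates a submodule of dimension at most $r$, so $\dim\mathcal L\le2r$. By Lemma 2.4 some $y_j$ generates $\mathcal L$. Hence $\dim\mathcal L\le r$.

The $4N$ entries of $\mathbf y$ and $\partial\mathbf y$ therefore satisfy at least $2N-1$ independent linear relations in $\mathcal L$. By Lemma 2.5 we may choose them polynomial and of bounded degree. The substitution $\mathbf y\mapsto\Phi_n$, $\partial\mapsto\mathcal D$ respects the defining relations of $\mathcal L$. It gives
$$\Lambda_n\mathcal D\Phi_n=A_n\Phi_n,\tag{2.4}$$
where $(\Lambda_n,A_n)$ has $2N-1$ independent rows.

For large $n$, the matrix $\Lambda_n$ itself has rank $2N-1$. Otherwise a polynomial row $c\neq0$ of bounded degree with $c\Lambda_n=0$ would give $cA_n\Phi_n=0$ and $cA_n\ne0$, contrary to Lemma 2.1. Let $\sigma_n$ be a polynomial column with coprime entries that spans the kernel of $\Lambda_n$. Its degree is bounded.

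Equation (2.4) at $n+1$ reads
$$\Lambda_{n+1}E_n\mathcal D\Phi_n=(A_{n+1}E_n-\Lambda_{n+1}E_n')\Phi_n.$$
If $\Lambda_{n+1}E_n\sigma_n\ne0$, one of these rows, together with (2.4), can be solved for $\mathcal D\Phi_n$. Thus (c) holds if this happens for infinitely many $n$.

Suppose instead that $\Lambda_{n+1}E_n\sigma_n=0$ for all large $n$. Since $E_n$ is unimodular, we can rescale by constants so that $\sigma_{n+1}=E_n\sigma_n$. Then $\sigma_n=\binom{s_n}{s_{n-1}}$, where $(s_n)$ is a nonzero polynomial solution of the recurrence, of bounded degree. The degrees cannot decrease strictly forever, so at some point $s_n\ne0$ and $\deg s_n\ge\deg s_{n-1}$. From then on the recurrence raises the degree by one at each step. This is a contradiction. ∎

## 3 The weight and its factorizations

### 3.1 From the moments to the weight

Multiplying (2.2) by $\phi^*$ makes $\phi$ real. Averaging the result with its adjoint replaces both $\Gamma$ and $\Psi$ by $(\Gamma+\Psi)/2$. After changing $G$, we may therefore assume in (a) that $\phi$ is real and $\Psi=\Gamma$. The case $\phi=1$ is preserved by this normalization.

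**Theorem 3.1.** *Let $\mu$ satisfy (a), normalized in this way. Assume one of the following:*

*(i) $\int e^{\varepsilon|x|}\,d\operatorname{tr}\mu<\infty$ for some $\varepsilon>0$;*

*(ii) $\mu$ is determinate, and the density of its absolutely continuous part is positive definite on a set of positive Lebesgue measure.*

*Then $\phi\mu'=\Gamma\mu+\mu\Gamma^*$ as distributions. On each interval without zeros of $\phi$ we have $d\mu=TT^*dx$, where $T'=GT$.*

Step 3 below is in the spirit of the theorem of Berg and Durán [1] that measures with finite index of determinacy are discrete.

*Proof.* Suppose that $\nu=0$, and let $T_0$ be a fundamental solution of $T_0'=GT_0$ on such an interval. Then $T_0^{-1}\mu T_0^{-*}$ has derivative zero, so it equals $C\,dx$ with $C\ge0$ constant. We take $T=T_0C^{1/2}$. It remains to prove $\nu=0$.

Under (i), the Fourier transform of $\nu$ is analytic in a strip and all its derivatives vanish at the origin. So $\nu=0$.

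Assume (ii), and suppose that $\nu\ne0$. Let $\mathbb V$ be the space of row polynomials, and put
$$\Gamma_1=\Gamma+\tfrac12\phi'I,\qquad Lp=\phi p'+p\Gamma_1.$$
Condition (a) says that $L$ is skew-symmetric on $\mathbb V$. On row test functions,
$$\nu(f)=-\int Lf\,d\mu-\int f\,d\mu\,\Gamma_1^*.$$
Let $S(z)=\nu\big(I/(x-z)\big)$. Since $S(\bar z)=S(z)^*$ and $\nu\neq0$, the function $S$ does not vanish identically in either half-plane. Since $\nu$ annihilates polynomials, $p(z)S(z)=\nu\big(p/(x-z)\big)$. The Cauchy–Schwarz inequality then gives, locally uniformly off $\mathbb R$,
$$|p(z)S(z)|\le C\big(\|p\|+\|Lp\|\big).\tag{3.1}$$

*Step 1: a solution with controlled evaluations.* Let $r_0$ be a nonzero column of $S$ in the upper half-plane, and put $r_{i+1}=\phi r_i'-\Gamma_1r_i$. Then
$$p\,r_{i+1}=\phi\,(p\,r_i)'-(Lp)\,r_i.$$
By (3.1) and Cauchy's estimates, $|p\,r_i|\le C\sum_{j\le i+1}\|L^jp\|$ locally uniformly.

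Let $k\le N$ be the first index for which $r_k$ is a meromorphic combination of $r_0,\dots,r_{k-1}$. On a suitable disc $\Delta$, we can solve a linear differential system for coefficients $c_i$ so that $t=\sum_{i<k}c_ir_i$ is nowhere zero and $\phi t'=\Gamma_1t$. After shrinking $\Delta$,
$$(Lp)\,t=\phi\,(p\,t)',\qquad \sup_\Delta|p\,t|\le C\sum_{j\le N}\|L^jp\|.\tag{3.2}$$

*Step 2: boundedness in finite codimension.* Skew-symmetry gives
$$\|(1-L)^Nq\|^2=\sum_j\binom Nj\|L^jq\|^2.$$
So $(1-L)^N$ is injective. It raises degrees by a bounded amount, hence its range $\mathbb V_0$ has finite codimension in $\mathbb V$. If $p=(1-L)^Nq$, then $pt=(1-\phi\,\partial_z)^N(qt)$. By (3.2) and Cauchy's estimates, for each $z\in\Delta$ the functional $p\mapsto p(z)t(z)$ is bounded on $\mathbb V_0$.

Take more than $\operatorname{codim}\mathbb V_0$ distinct points $z_j\in\Delta$, and put $\ell_j(p)=p(z_j)t(z_j)$. Each $\ell_j$ is a bounded functional plus one that vanishes on $\mathbb V_0$. Hence some nontrivial combination is bounded on $\mathbb V$:
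$$\sum_ja_j\ell_j(p)=\int p\,d\mu\,g^*,\qquad g\in L^2(\mu).\tag{3.3}$$
Discard the indices with $a_j=0$.

*Step 3: each remaining $\ell_j$ is bounded.* If not, there are $p_k$ with $\|p_k\|\to0$ and $\ell_j(p_k)\to c_j$, where the $c_j$ are not all zero. Apply (3.3) to $(p_k(x)-p_k(\zeta))/(x-\zeta)$. This gives
$$\sum_j\frac{a_j\ell_j(p_k)}{z_j-\zeta}=\int\frac{p_k\,d\mu\,g^*}{x-\zeta}-p_k(\zeta)\left(\int\frac{d\mu\,g^*}{x-\zeta}-\sum_j\frac{a_jt(z_j)}{z_j-\zeta}\right).$$
Take boundary values on a bounded set $X\subset\mathbb R$ of positive measure on which the density of $\mu$ is at least $\varepsilon I$.

The measures $p_k\,d\mu\,g^*$ tend to zero in total variation. By Kolmogorov's weak-type inequality, the first term on the right tends to zero in measure. So does the second, because $p_k\to0$ in $L^2(X)$ and the bracket is finite almost everywhere. Thus $\sum_ja_jc_j/(z_j-\zeta)=0$ almost everywhere on $X$, which is impossible.

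*Step 4.* We have found a nonzero bounded functional that vanishes on $(x-z_1)\mathbb V$, with $\operatorname{Im}z_1>0$. The same argument applies in the lower half-plane. So multiplication by $x$ on the completion of $\mathbb V$ has both deficiency indices nonzero, and it has more than one generalized resolvent. Generalized resolvents correspond bijectively to solutions of the moment problem [17, 20]. Hence $\mu$ is indeterminate, a contradiction. ∎

**Proposition 3.2.** *Every $W\in\mathscr W$ is $O(e^{-c|x|})$ for some $c>0$. In particular, it is determinate.*

*Proof.* By the Hukuhara–Turrittin theorem [19], the equation $t'=Gt$ has a basis of solutions with
$$\log|t_j(x)|=\operatorname{Re}q_j(x)+O(\log x),\qquad x\to+\infty.$$
Here the $q_j$ are polynomials in some $x^{1/s}$ without constant term, and they are permuted by $x^{1/s}\mapsto e^{2\pi i/s}x^{1/s}$. Finiteness of the moments forces $\operatorname{Re}q_j\to-\infty$.

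Fix an orbit of the $q_j$. Let $\rho$ be the largest exponent at which some member has a coefficient with nonzero real part. The real parts of the coefficients of $x^\rho$ in this orbit are all nonpositive, so their mean is negative. If $\rho$ were not an integer, that mean would be zero. Hence $\rho\ge1$ is an integer, and all members of the orbit have the same coefficient of $x^\rho$. Thus $\operatorname{Re}q_j\le-cx$ for large $x$. The same argument applies at $-\infty$. ∎

Theorems 2.2 and 3.1 and Proposition 3.2 give the following converse to the theorem of [15].

**Corollary 3.3.** *Let $W$ be a continuous positive definite weight on $\mathbb R$ with finite moments. Then $W\in\mathscr W$ if and only if $W$ is determinate and, for some matrix polynomial $G$ and infinitely many $n$,*
$$\Phi_n'+\Phi_nG=A_n\Phi_n$$
*with matrix polynomials $A_n$ of bounded degree.*

### 3.2 All the ladder operators

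For $W\in\mathscr W$, let $\mathcal H(W)$ be the set of matrix polynomials $H$ that give a ladder operator of 0-th order:
$$P_nH=A_nP_n+B_nP_{n-1},\qquad n\ge1,$$
with polynomials $A_n,B_n$ of bounded degree. Call $W$ and $QWQ^*$ *equivalent* when $Q$ is unimodular. Call $W$ *polynomially irreducible* if it is not equivalent to a block diagonal weight with at least two blocks.

**Theorem 3.4.** *Let $W\in\mathscr W$. There are a unimodular $Q$, positive integers $n_j$, and pairwise inequivalent, polynomially irreducible weights $W_j\in\mathscr W$ such that*
$$W=Q\Big(\bigoplus_jI_{n_j}\otimes W_j\Big)Q^*,\qquad \mathcal H(W)=Q\Big(\bigoplus_j\mathbb C[x]^{n_j\times n_j}\otimes I\Big)Q^{-1}.\tag{3.4}$$
*The pairs $(n_j,W_j)$ are unique up to order and equivalence. If $G$ occurs in one factorization (1.2) of $W$, then the polynomials occurring in all such factorizations are exactly*
$$G+Q\Big(\bigoplus_j\chi_j\otimes I\Big)Q^{-1},\qquad \chi_j\in\mathbb C[x]^{n_j\times n_j},\quad\chi_j^*=-\chi_j.$$
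*In particular, $W$ has a non-scalar ladder operator of 0-th order if and only if it is polynomially reducible.*

*Proof.* Write $\mathcal H=\mathcal H(W)$ and $H^\dagger=WH^*W^{-1}$. Both $T$ and $W$ extend to invertible entire functions.

*Step 1: a polynomial $H$ lies in $\mathcal H$ if and only if $H^\dagger$ is a polynomial.* This is the order zero case of [8, Theorem 3.7], and it also follows from Theorem 2.2. Indeed, $H\in\mathcal H$ exactly when the ladder relations hold for $G+H$ with $\phi_n=1$. This means that, for some polynomial $\Psi$, the function
$$W'-(G+H)W-W\Psi^*=W(G-\Psi)^*-HW$$
has zero moments. It decays exponentially by Proposition 3.2, so it has zero moments exactly when it vanishes, that is, when $H^\dagger=G-\Psi$.

Thus $\mathcal H$ is an algebra with involution $\dagger$, and a free $\mathbb C[x]$-module of finite rank.

*Step 2: the fibres of $\mathcal H$ are all the same.* Put $\chi_H=T^{-1}HT$. Then
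$$\chi_{H^\dagger}=\chi_H^*,\qquad \chi_H'=\chi_{H'-GH+HG}.$$
So the set of functions $\chi_H$, $H\in\mathcal H$, is closed under $*$ and under differentiation. By Taylor's theorem, $\mathfrak A=\{\chi_H(z):H\in\mathcal H\}$ does not depend on $z$. It is a unital $*$-algebra of matrices, so
$$\mathfrak A\cong\bigoplus_j\mathbb C^{n_j\times n_j},$$
with self-adjoint central idempotents $e_j$. If $H(z)=0$, then $H^\dagger(\bar z)=0$, so $H/(x-z)\in\mathcal H$. Hence
$$\mathcal H/(x-z)\mathcal H\cong\mathfrak A\quad\text{for every }z\in\mathbb C.\tag{3.5}$$

*Step 3: the structure of $\mathcal H$.* In a basis of $\mathcal H$, being central is a linear system with polynomial coefficients. By (3.5) it has the same rank at every point. Hence there is a central $H$ with $\chi_H=\sum f_je_j$ and with the $f_j(0)$ distinct. The $f_j$ are entire, and they are eigenvalues of $H$, so they are polynomials. By Lagrange interpolation, $\pi_j=Te_jT^{-1}$ is rational. It is also entire, hence a polynomial. Since $\pi_j^\dagger=\pi_j$, it lies in $\mathcal H$.

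By (3.5), every fibre of $\pi_j\mathcal H$ is a full matrix algebra, so $\pi_j\mathcal H\otimes K$ is central simple over $K$. By Tsen's theorem it is isomorphic to $K^{n_j\times n_j}$. The finitely generated ring $\pi_j\mathcal H$ preserves a $\mathbb C[x]$-lattice in $K^{n_j}$, and therefore embeds in $\mathbb C[x]^{n_j\times n_j}$. Modulo each $x-z$ this embedding is bijective, because the fibre is simple and of dimension $n_j^2$. So it is an isomorphism.

The resulting matrix units split $\mathbb C[x]^N$ into free summands. Choose a basis of the image of the first diagonal unit of each factor, and transport it by the other units. This gives a unimodular $Q$ for which the second formula in (3.4) holds.

*Step 4: the structure of $W$.* Replace $W$ by $Q^{-1}WQ^{-*}$, so that $\mathcal H=\bigoplus\mathbb C[x]^{n_j\times n_j}\otimes I$. The map
$$H\mapsto(H^*)^\dagger=WHW^{-1}$$
is a $\mathbb C[x]$-algebra automorphism of $\mathcal H$ that fixes every $\pi_j$. Since $\mathbb C[x]$ is a principal ideal domain, it is conjugation by some $\bigoplus V_j\otimes I$ with $V_j$ unimodular. It follows that $W=\bigoplus V_j\otimes W_j$.

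For real $x$, positivity of $W$ makes $V_j(x)$ a positive definite matrix times a number $c(x)$ of modulus one. The function $c$ is continuous, and $c^{n_j}$ is constant because $\det V_j$ is. So $c$ is constant, and we may take $c=1$.

A matrix polynomial that is positive definite on $\mathbb R$ factors as $V_j=U_jU_j^*$ with $U_j$ a square polynomial [14, Chapter 12]. Here $U_j$ is unimodular. Absorbing $\bigoplus U_j\otimes I$ into $Q$ proves (3.4). A diagonal block of the equation $W'=GW+WG^*$, written in the new basis, shows that $W_j\in\mathscr W$.

*Step 5: the remaining assertions.* In the normal form, $I\otimes\mathcal H(W_j)\subset\mathcal H$ by Step 1. So $\mathcal H(W_j)$ consists of scalars, and $W_j$ is polynomially irreducible. If $W_i=UW_jU^*$ with $U$ unimodular and $i\ne j$, then $U$, placed in an off-diagonal block, would belong to $\mathcal H$. This contradicts (3.4).

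Any other decomposition into irreducible blocks gives orthogonal idempotents $\pi=\pi^\dagger$ in $\mathcal H$ with sum $I$. In the normal form, $\dagger$ acts on $\mathcal H$ as $*$. Each $\pi$ is therefore bounded on $\mathbb R$, hence constant. By irreducibility it has rank one in a single factor $\mathbb C^{n_j\times n_j}$, and its block is equivalent to $W_j$. This proves uniqueness.

Finally, a polynomial $G+H$ occurs in a factorization (1.2) exactly when $W'=(G+H)W+W(G+H)^*$. This is the condition $H^\dagger=-H$. ∎

Ladder operators of higher order contain nothing further.

**Corollary 3.5.** *Let $W\in\mathscr W$. A differential operator with polynomial coefficients, acting on the right, maps each $P_n$ to a left combination of the $P_j$ with $|j-n|$ bounded if and only if it has the form*
$$P\mapsto\sum_k(\mathcal D^kP)H_k,\qquad H_k\in\mathcal H(W).$$
*Thus the Fourier algebra of $W$ is the direct sum of the algebras of $n_j\times n_j$ matrices over the Weyl algebra.*

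*Proof.* These operators form an algebra containing $x$, $\mathcal D$ and $\mathcal H(W)$. For an operator of order $k$ in this algebra, $k$ commutators with $x$ give $\pm k!$ times its leading coefficient $H_k$. So $H_k\in\mathcal H(W)$, and we subtract and use induction. For the last claim, use the normal form with $G=\bigoplus I\otimes G_j$. Then $\mathcal D$ commutes with the matrix units. ∎

## 4 Illustrative examples

### 4.1 Weights of Hermite and Freud type

Let $W=e^{-2q(x)}e^{Ax}e^{A^*x}$, where $q$ is a real polynomial of positive even degree with positive leading coefficient. In [15], operators of 0-th order are found for two families of nilpotent matrices $A$. We can list them for every $A$.

Let $A_s$ be the semisimple part of $A$. The matrix $H=e^{Ax}\chi e^{-Ax}$ is a polynomial exactly when
$$\chi=\sum_\lambda e^{-\lambda x}\chi_\lambda(x),\qquad \chi_\lambda\text{ polynomial},\qquad [A_s,\chi_\lambda]=\lambda\chi_\lambda.$$
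The function $\chi^*$ has the same form exactly when also $[A_s^*,\chi_\lambda]=-\lambda\chi_\lambda$. So $\mathfrak A$ is spanned by the eigenvectors of $\operatorname{ad}A_s$ that commute with $A_s+A_s^*$.

The number of operators independent over $\mathbb C[x]$ is $\dim\mathfrak A$. It equals $N^2$ for every nilpotent $A$. For $A=\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$ only scalars occur.

### 4.2 Systems of rank $2N+2$

Let $h_n$ be the monic Hermite polynomials, and let $S$ be the formal Stieltjes series of $w=e^{-x^2}/\sqrt\pi$. Then $S'=2-2xS$. The associated polynomial $p_{n-1}$ is the polynomial part of $h_nS$, and Hermite's equation gives
$$(\partial^2+2x\partial+2n+2)\,p_{n-1}=4h_n'.$$
Applying $\partial^2-2x\partial+2n-2$ yields the well-known fourth-order equation for $p_{n-1}$, which has bounded complexity.

The $p_n$ are orthogonal for a measure $\mu_1$ whose Stieltjes series $S_1$ satisfies $1/S=x-\frac12S_1$. If $S_1$ solved a first-order linear equation over $K$, so would $U=1/S$. Since $U'=2xU-2U^2$, the series $S$ would then be algebraic. This is impossible, because $S$ diverges.

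Now take $\mu=\operatorname{diag}(\mu_1,w\,dx,\dots,w\,dx)$ and $G=0$. Each $P_n$ satisfies a diagonal system of bounded complexity and rank $4+2(N-1)=2N+2$. But (a) fails for every $G$, as its $(1,1)$ entry shows. The bound in (e) is therefore sharp for every $N$.

### 4.3 Ladder operators without a Pearson weight

The next example shows that Theorem 3.1 fails without a hypothesis on $\mu$, even if $\mu$ may be replaced by any measure with the same moments.

**Proposition 4.1.** *There is a $6\times6$ matrix measure satisfying (a), with $\phi=1$ and $\Psi=G$ of degree two, such that no matrix measure with the same moments solves $\mu'=G\mu+\mu G^*$. Moreover, no weight in $\mathscr W$ has these moments.*

*Proof.* Put
$$f(s)=e^{-1/s-s^2},\qquad t_k(x)=\int_0^\infty s^kf(s)e^{ixs}\,ds.$$
The $t_k$ are Schwartz functions. The columns $u=(t_{-2},t_{-1},t_0)^T$ and $v=e^{-ix^3/3}\bar u$ satisfy $u'=G_1u$ and $v'=G_2v$, where
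$$G_1=\begin{pmatrix}0&i&0\\0&0&i\\ i/2&0&-x/2\end{pmatrix},\qquad G_2=\overline{G_1}-ix^2I.$$
Define
$$G=\operatorname{diag}(G_1,G_2),\qquad \Theta=\begin{pmatrix}u&0\\0&v\end{pmatrix},\qquad C=\begin{pmatrix}1&2\\2&1\end{pmatrix},\qquad W_0=\Theta C\Theta^*.$$
Then $W_0'=GW_0+W_0G^*$. Although $W_0(x)$ is indefinite, we claim that it is positive definite on polynomials.

For a polynomial row $p_1$ of length three, $p_1u=\int_0^\infty a(s)e^{ixs}ds$ with $a\in\mathbb C[s,s^{-1}]f$. Let $V_n$ be the span of the functions $s^kf$ with $-2n-2\le k\le n$. The identity
$$(s^kf)'=(s^{k-2}+ks^{k-1}-2s^{k+1})f$$
shows that $V_{n+1}=V_n+\partial V_n$. So $p_1\mapsto a$ maps the rows of degree at most $n$ onto $V_n$. Both spaces have dimension $3n+3$, hence this map is injective.

Let $p=(p_1,p_2)$, $F_1=p_1u$ and $F_2=p_2v$. Then $\overline{F_2}=e^{ix^3/3}\int_0^\infty b(s)e^{ixs}ds$ for some $b\in\mathbb C[s,s^{-1}]f$, and
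$$\int F_1\overline{F_2}\,dx=2\pi\int_0^\infty\!\!\int_0^\infty a(s)b(s')\operatorname{Ai}(s+s')\,ds\,ds'.\tag{4.1}$$
The squared Hilbert–Schmidt norm of this Airy kernel is
$$\int_0^\infty s\operatorname{Ai}(s)^2ds=-\tfrac13\operatorname{Ai}(0)\operatorname{Ai}'(0)=\frac1{6\sqrt3\,\pi}<\frac1{25}.$$
By Plancherel's theorem, $|\int F_1\overline{F_2}|\le\frac15\|F_1\|_2\|F_2\|_2$. Hence, for $p\ne0$,
$$\int pW_0p^*dx=\|F_1\|_2^2+\|F_2\|_2^2+4\operatorname{Re}\int F_1\overline{F_2}\ \ge\ \tfrac35\big(\|F_1\|_2^2+\|F_2\|_2^2\big)>0.$$
Thus all block Hankel matrices of $W_0$ are positive definite. By the matrix Hamburger theorem [17, 20], some matrix measure has the moments of $W_0$. It satisfies (a).

Suppose that a matrix measure with these moments solves $\mu'=G\mu+\mu G^*$. As in Theorem 3.1, $d\mu=TT^*dx$ with $T'=GT$. Finite moments and the differential equation make the columns of $T$ Schwartz functions.

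Let $y$ be a Schwartz solution of $y'=G_1y$, and write $y_3=\int_{\mathbb R}a(s)e^{ixs}ds$. The system gives $a'=(s^{-2}-2s)a$ for $s\ne0$. Since $a$ is bounded, it vanishes for $s<0$ and is a multiple of $f$ for $s>0$. So $y$ is a multiple of $u$. Likewise, every Schwartz solution for $G_2$ is a multiple of $v$.

Therefore $d\mu=\Theta\widetilde C\Theta^*dx$ with $\widetilde C\ge0$. Compare the entries $(3,3)$, $(6,6)$ and $(3,6)$ of the zeroth moments. The corresponding integrals are nonzero, the last by (4.1) and the positivity of $\operatorname{Ai}$ on $[0,\infty)$. We obtain $\widetilde C=C$, which is indefinite. This is a contradiction.

Finally, a weight in $\mathscr W$ with these moments would solve the same equation, by Proposition 3.2 and Theorem 3.1(i). ∎

## 5 Final remarks

Theorem 2.2 needs no hypothesis on the measure, and its rank bound cannot be improved. Theorem 3.4 shows that the freedom in the factorization (1.2) is exactly reducibility under unimodular congruence.

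Two questions remain open here. First, we have not decided whether determinacy can be omitted from Corollary 3.3. Proposition 4.1 does not settle this, since we do not claim that its moments come from an everywhere positive definite weight. Second, Theorem 3.4 concerns polynomial $G$. For rational $G$ the eigenvalues $f_j$ in Step 3 of its proof may be algebraic functions, and that argument no longer splits the weight.
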